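\documentclass[oneside,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\mul}{\mathrm{mul}}
\newcommand{\maslov}{\mathrm i_{\mathrm{maslov}}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Uc}{\mathcal U}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Rf}{\mathfrak R}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[subsection]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{example}[teo]{Example}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\title[An Optimal Index Theorem]{An Optimal Index Theorem for Non Convex Hamiltonian Systems}
\author{Claude}
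\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a non periodic solution of a non convex Hamiltonian system. The Index Theorem of Piccione and Tausk identifies its Maslov index with a Morse index, up to a convexity term, provided that the index form is negative definite on the sections of a maximal negative distribution. Otherwise the coindex on these sections enters as an error term. We find the exact range of this error when the solution may be multiplied by another one having no point conjugate to its initial point. In particular, the error can be made to vanish if and only if no initial segment has negative Maslov index. Without the second factor this is false, even if no two points of the solution are conjugate. We also prove an index formula for distributions in phase space, valid for arbitrary Hamiltonians and arbitrary endpoints. For these distributions we bound the least error from both sides by truncated variations of the Maslov index; for nondegenerate focal points both bounds are best possible.
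\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Morse theory for a strongly indefinite action functional becomes tractable when the negative directions can be removed so that what is left has a Morse index with an intrinsic meaning. For solutions of Hamiltonian systems the natural candidate is the Maslov index. This paper asks when such a reduction exists, and how large an error is unavoidable when it does not.

We first recall how the question arose. Sturm's oscillation theorem and its extension by Morse compute the index of a quadratic functional with positive leading coefficient by counting conjugate instants. Duistermaat \cite{Duis} interpreted this count as a Maslov index. Helfer \cite{Hel} introduced the Maslov index for geodesics of indefinite metrics, whose index form has infinite index. For stationary Lorentzian metrics, it was identified in \cite{GMPT} with the index of a restriction of the index form.

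Piccione and Tausk \cite{PT} extended this to symplectic differential systems
\begin{equation}\label{eq:sys}
v'=Av+B\alpha,\qquad \alpha'=Cv-A^*\alpha,\qquad t\in[a,b],
\end{equation}
with $B$ invertible and $v(a)$ constrained to a subspace $P$. One chooses a distribution $\Delta$ of maximal negative subspaces for $B^{-1}$; we will call it a \emph{classical distribution}. Let $\Sc_\Delta$ be the space of its sections vanishing at the endpoints, and $\Kc_\Delta$ the orthogonal space of $\Sc_\Delta$ for the index form $I$. Under nondegeneracy conditions at $a$ and $b$, their Index Theorem says that, \emph{if $I$ is negative definite on $\Sc_\Delta$}, then
\begin{equation}\label{eq:PT1}
n_-(I|_{\Kc_\Delta})=n_-(B(a)^{-1}|_P)+\maslov .
\end{equation}
They later proved \cite{PT2} that in general
\begin{equation}\label{eq:PT2}
n_-(I|_{\Kc_\Delta})=n_-(B(a)^{-1}|_P)+\maslov+n_+(I|_{\Sc_\Delta}).
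\end{equation}
Larger distributions were considered in \cite{PT3}, and degenerate Hamiltonians arising from constraints in \cite{PT4}. Degenerate endpoints were treated through the spectral flow in \cite{GPP,Zhu}. For second variations of finite index in optimal control, see \cite{AB}. To our knowledge, none of these works determines how small the last term of \eqref{eq:PT2} can be made. For the existence of a $\Delta$ as in \eqref{eq:PT1} they offer only sufficient conditions, such as the presence of suitable Killing fields or a sign of the curvature.

There is an evident obstruction. Let $\mathrm i(t)$ be the Maslov index of the system on $[a,t]$ with $v(a)=0$, with a lower semicontinuous convention at conjugate instants, and put
\[\delta=-\min_{a<t\le b}\mathrm i(t)\ge0.\]
Applying the index formula to initial segments shows that the error is at least $\delta$, if $b$ is not conjugate. Neither $\delta$ nor the right hand side of \eqref{eq:PT1} changes if we add to the system a direct summand having no instant conjugate to $a$. Our main result (Theorem~\ref{thm:main}) is that, when such summands are allowed, there is no other obstruction:
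\begin{equation}\label{eq:intromain}
\min\, n_-(I|_{\Kc_\Delta})=n_-(B(a)^{-1}|_P)+\maslov+\delta,
\end{equation}
and every larger value occurs. Thus the hypothesis of the Index Theorem can be met exactly when $\mathrm i(t)\ge0$ for all $t$. One would like to dispense with the summand, but this is impossible. We exhibit a system in $\R^2$ in which no two instants are conjugate and the error is as large as we please for \emph{every} $\Delta$ (Proposition~\ref{thm:hook}).

The proof goes through a wider class of distributions, which lie in phase space. For them we obtain an index formula with no hypothesis on the endpoints or on $B$, whose rank and signature may vary arbitrarily (Theorem~\ref{thm:formula}). It contains \eqref{eq:PT1} and \eqref{eq:PT2}. Let $\nu_r$ be the least error in this class after adding $r\ge0$ free particles to a system in $\R^n$. When the initial condition and the focal instants are nondegenerate, we prove (Theorem~\ref{thm:least}) that
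\[V_{r+n}\le\nu_r\le V_r,\]
where $V_r$ is the downward variation of the Maslov index of the initial segments, truncated at level $r$. Both bounds are attained, for all $n$ and $r$, by systems with the same Maslov indices. The case $r=0$ shows that no summand at all is needed if the focal instants are positive. For large $r$ we compute $\nu_r$ exactly, for every system. We do not compute the least error of an individual system for small $r$, nor for classical distributions without a summand; the examples show that the Maslov indices of the initial segments do not determine it.

Several ingredients are borrowed. Completing the square with a solution of a Riccati inequality goes back to Legendre (see \cite{Reid}). The link between the Maslov index and the index of a generating quadratic form is well known in symplectic topology \cite{Vit,Maz}. For the description of the Maslov index by angles see \cite{ESS}, and for truncated variations see \cite{Loc}. The new step is the observation that any generating form of a curve of Lagrangians moving more slowly than the flow becomes, after rescaling the auxiliary variables, a solution of a Riccati inequality.

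Section~\ref{sec:sds} deals with differential systems in $\R^n$. Subsections~\ref{sub:basic}--\ref{sub:form} contain the definitions, and the index formula is proved in Subsection~\ref{sub:formula}. In Subsection~\ref{sub:barriers} we construct solutions of the Riccati inequality. They are used in Subsection~\ref{sub:least} to estimate $\nu_r$ and in Subsection~\ref{sub:main} to prove \eqref{eq:intromain}. The counterexamples are in Subsection~\ref{sub:counter}. Section~\ref{sec:appl} transfers the results to symplectic manifolds and to semi-Riemannian geodesics.

\section{Symplectic Differential Systems}\label{sec:sds}

We identify $\R^n$ with its dual, and symmetric matrices with bilinear forms, by the Euclidean product. For a symmetric bilinear form $Q$ we write $Q[x]=Q(x,x)$, and $F^Q$ denotes the $Q$-orthogonal space of a subspace $F$. The index $n_-(Q)$ and the \emph{extended index} $\bar n_-(Q)$ are the suprema of the dimensions of the subspaces on which $Q$ is, respectively, negative definite and negative semidefinite. We set $n_+(Q)=n_-(-Q)$ and $\bar n_+(Q)=\bar n_-(-Q)$. Thus $\bar n_+(Q)=0$ means that $Q$ is negative definite.

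A bounded form on a Hilbert space is \emph{essentially positive} if it is uniformly positive on a closed subspace of finite codimension; essentially negative forms are defined likewise. For essentially positive forms, $\bar n_-=n_-+\dim\Ker<\infty$. Moreover, $n_-$ is lower and $\bar n_-$ is upper semicontinuous in the norm topology, and
\begin{equation}\label{eq:witt}
\bar n_-(Q|_{F^Q})=\bar n_-(Q)\qquad\text{if $\dim F<\infty$ and $Q|_F\ge0$.}
\end{equation}
To see \eqref{eq:witt}, use a $Q$-orthogonal basis of $F$ to reduce to $F=\R x$. The cases $Q[x]>0$ and $x\in\Ker(Q)$ are clear. Otherwise $x$ lies in a hyperbolic plane $\Pi$, and $F^Q=\R x\oplus\Pi^Q$.

\subsection{Basic definitions}\label{sub:basic}

A \emph{system} $X$ in $\R^n$ is a system \eqref{eq:sys} with $A,B,C$ continuous and $B,C$ symmetric. It is \emph{regular} if $B(t)$ is invertible for all $t$; we assume this only when stated. We use the symplectic form $\omega((v_1,\alpha_1),(v_2,\alpha_2))=\alpha_2\cdot v_1-\alpha_1\cdot v_2$ and the quadratic Hamiltonian
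\[h_t[v,\alpha]=B[\alpha]+2\,\alpha\cdot Av-C[v].\]
A solution $\rho=(v,\alpha)$ satisfies $\omega(\rho',\rho)=h_t[\rho]$. The initial condition is a Lagrangian subspace
\[\ell_0=\{(x,\beta-Sx):x\in P,\ \beta\in P^\perp\},\]
where $S$ is symmetric and vanishes on $P^\perp$. Let $\ell(t)$ be the image of $\ell_0$ under the flow, $L_0=\{0\}\oplus\R^n$, and $\mul(t)=\dim(\ell(t)\cap L_0)$. An instant $t>a$ with $\mul(t)>0$ is \emph{focal}, or \emph{conjugate} in the case $\ell_0=L_0$. The pair $(X,\ell_0)$ is \emph{nondegenerate} if $B(t)$ is nondegenerate on $\ell(t)\cap L_0$ for all $t\in[a,b]$. For the genericity of this condition see \cite[Subsection~2.4]{PT}.

We denote by $X^{(r)}$ the direct sum of $X$ and the free system $w'=\zeta$, $\zeta'=0$ in $\R^r$, and we set $\ell_0^{(r)}=\ell_0\oplus\{\zeta=0\}$. Its Hamiltonian is $h_t[v,\alpha]+|\zeta|^2$, and its initial data are $P\oplus\R^r$ and $S\oplus0$.

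\subsection{The Maslov function}\label{sub:maslov}

Every Lagrangian has a basis $(\sin\theta_j\,e_j,\cos\theta_j\,e_j)$ with $e_1,\dots,e_n$ orthonormal. Its \emph{angles} $\theta_j$ are determined modulo $\pi$, and the rotation
\[R_\theta(v,\alpha)=(v\cos\theta+\alpha\sin\theta,\ \alpha\cos\theta-v\sin\theta)\]
adds $\theta$ to each of them. Along a continuous curve $l$ of Lagrangians on $[a,b]$ we choose the angles continuously and set
\[\mu(l)=\sum_j\big(\lceil\theta_j(b)/\pi\rceil-\lceil\theta_j(a)/\pi\rceil\big).\]
This is the Maslov index, with a particular convention at the endpoints (cf.\ \cite{ESS}). If $l$ is $C^1$, its velocity is the form on $l(t)$ given by $l'(t)[\rho]=\omega(\rho',\rho)$, where $\rho$ is any $C^1$ section of $l$. We use the following standard facts.
\begin{itemize}
\item[(M1)] $\mu$ is additive under concatenation and direct sums. It is invariant under homotopies that keep $\dim(l(a)\cap L_0)$ and $\dim(l(b)\cap L_0)$ constant.
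\item[(M2)] Among curves with given $\dim(l(a)\cap L_0)$, the number $\mu(l)$ is lower semicontinuous and $\mu(l)+\dim(l(b)\cap L_0)$ is upper semicontinuous, for uniform convergence.
\item[(M3)] The angles of a $C^1$ curve can be chosen $C^1$. The derivatives of those equal to $\theta$ modulo $\pi$ at $t$ are the eigenvalues of $l'(t)$ on $l(t)\cap R_\theta L_0$.
\end{itemize}
The first two follow from the definition. The third is Rellich's theorem on $C^1$ families of symmetric matrices \cite[Theorems~II.5.4 and~II.6.8]{Kato}, read in a chart.

The \emph{Maslov function} of $(X,\ell_0)$ is $\mu(t)=\mu(\ell|_{[a,t]})$. It is bounded, $\mu(a)=0$, and it is also the Maslov function of $(X^{(r)},\ell_0^{(r)})$. If $B(t)$ is nondegenerate on $\ell(t)\cap L_0$, with coindex $p(t)$ and index $q(t)$, then (M3) gives
\begin{equation}\label{eq:jumps}
\mu(t)=\mu(t^-)-q(t),\qquad\mu(t^+)=\mu(t)+p(t).
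\end{equation}
The Maslov index of \cite{PT} is defined when $b$ is not focal and $B(a)|_{P^\perp}$ is nondegenerate. It omits the initial jump:
\begin{equation}\label{eq:imaslov}
\maslov(X,\ell_0)=\mu(b)-n_+(B(a)|_{P^\perp}).
\end{equation}

\begin{defin}
For $f:[a,b]\to\mathbb Z$ with $f(a)=0$ and an integer $r\ge0$, we set
\[V_r(f)=\sup\Big\{-f(t_0)+\sum_{i=1}^N\big(f(s_i)-f(t_i)-r\big)\Big\},\]
the supremum being over $N\ge0$ and $a\le t_0\le s_1\le t_1\le\dots\le s_N\le t_N\le b$.
\end{defin}
Thus $V_0(f)$ is the total downward variation of $f$, and $V_r(f)=-\min f$ when $r\ge\max f-\min f$. For a nondegenerate pair, $V_0(\mu)=\sum_{t>a}q(t)$.

\subsection{The index form and negative distributions}\label{sub:form}

Let $|B|=(B^2)^{1/2}$. Let $\Uc$ be the Hilbert space of measurable $\alpha:[a,b]\to\R^n$ with $\int_a^b|B|[\alpha]\dd t<\infty$, modulo those with $B\alpha=0$ almost everywhere. To $\alpha\in\Uc$ we associate the solution $v$ of
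\[v'=Av+B\alpha,\qquad v(b)=0.\]
The map $\alpha\mapsto v$ is injective and bounded into $H^1$, hence compact into $C^0$. We denote elements of $\Uc$ by $\alpha$ or by $v$. The \emph{index form} is
\[I[v]=\int_a^b\big(B[\alpha]+C[v]\big)\dd t-S[v(a)],\]
and $\Hc=\{v\in\Uc:v(a)\in P\}$. For regular systems, $\Hc$ and $I|_\Hc$ are those of \cite{PT}.

\begin{defin}\label{def:neg}
A \emph{negative distribution} is a family of subspaces
\[\Sigma_t=\{(v,\alpha):\alpha-E(t)v\in\Dc_t\}.\]
Here $E$ is a bounded measurable matrix, and $\Dc_t$ is a measurable family of subspaces of $\R^n$, of dimension $n-n_+(B(t))$, on which $B\le-\kappa|B|$ for a constant $\kappa>0$.
\end{defin}

One can always take for $\Dc_t$ the sum of the nonpositive eigenspaces of $B(t)$. Any other $\Dc_t$ is a graph over this sum, contractive for the seminorm $|B|$, and so it contains $\Ker(B(t))$. Hence $\Uc=\Uc_\Dc\oplus\Uc_+$, where the two closed subspaces consist of the sections of $\Dc$ and of the sum of the positive eigenspaces of $B$.

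Given $\Sigma$ and a subspace $P_0\subset P$, we define
\begin{gather*}
\Sc^\#=\{v\in\Uc:(v(t),\alpha(t))\in\Sigma_t\text{ a.e.}\},\qquad
\Sc=\{v\in\Sc^\#:v(a)\in P_0\},\\
\Kc=\{v\in\Hc:I(v,\Sc)=0\},\qquad c=\dim(\Sc^\#/\Sc)\le n.
\end{gather*}
When $P_0=P$ we write $\Sc_\Sigma$ for $\Sc$.

\begin{example}\label{ex:classical}
Let $X$ be regular and $k=n_-(B)$. A \emph{classical distribution} is a $C^1$ family $\Delta$ of $k$-dimensional subspaces on which $B^{-1}$ is negative definite. Let $\Pi$ be the orthogonal projection onto $\Delta$, and take $\Dc=B^{-1}\Delta$ and $E=B^{-1}(\Pi'-A)$. Then $v\in\Sc^\#$ means $v'-\Pi'v\in\Delta$. Sections of $\Delta$ satisfy this condition. Conversely, it implies $y'=-\Pi'y$ for $y=v-\Pi v$, whence $y=0$. So $\Sc^\#$ consists of the sections of $\Delta$ vanishing at $b$. With $P_0=\{0\}$ we get $c=k$ and the spaces $\Sc_\Delta$, $\Kc_\Delta$ of \cite{PT}.
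\end{example}

\subsection{The index formula}\label{sub:formula}

We need a relative index. Let $H=H_-\oplus H_+$ be a splitting of a Hilbert space into closed subspaces. Consider the bounded symmetric forms $Q$ that are essentially negative on $H_-$ and essentially positive on $H_+$. Choose a closed subspace $N\subset H_-$ of finite codimension on which $Q$ is uniformly negative, and put
\[\chi(Q)=\bar n_-(Q|_{N^Q})-\dim(H_-/N).\]

\begin{lem}\label{thm:chi}
The form $Q|_{N^Q}$ is essentially positive, and $\chi(Q)$ does not depend on $N$. The function $\chi$ is upper semicontinuous, $\chi-\dim\Ker$ is lower semicontinuous, and both are nonincreasing in $Q$.
\end{lem}
\begin{proof}
We have $H=N\oplus N^Q$. So $Q|_{N^Q}$ has the same kernel as $Q$, and it is isomorphic to the form $Q_N[x+N]=\max_{y\in N}Q[x+y]$ on $H/N$. The image of $H_+$ has finite codimension in $H/N$, and $Q_N\ge Q$ there; hence $Q_N$ is essentially positive. Replacing $N$ by a closed subspace of codimension $j$ adds a negative definite orthogonal summand of dimension $j$ to $N^Q$. This gives the independence of $N$. Finally, the same $N$ serves for all nearby forms and all smaller forms, and $Q_N$ is continuous and nondecreasing in $Q$.
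\end{proof}

We impose the condition $v(a)\in P$ by a multiplier, that is, through the form
\[Q[\alpha,\beta]=I[v]+2\,\beta\cdot v(a)\qquad\text{on }\Uc\oplus P^\perp.\]
It is a compact perturbation of $\int B[\alpha]\dd t$, and so it is Fredholm.

\begin{lem}\label{thm:kernel}
The map $(v,p)\mapsto(p,\,p(a)+Sv(a))$ is an isomorphism from the space of solutions of $X$ starting in $\ell_0$ and having $v(b)=0$ onto $\Ker(Q)$. In particular $\dim\Ker(Q)=\mul(b)$.
\end{lem}
\begin{proof}
Given $(\alpha,\beta)$, let $p$ solve $p'=Cv-A^*p$ with $p(a)=\beta-Sv(a)$. For any $(\alpha_1,\beta_1)$ we have $(p\cdot v_1)'=C(v,v_1)+B(p,\alpha_1)$. Therefore
\[Q\big((\alpha,\beta),(\alpha_1,\beta_1)\big)=\int_a^bB(\alpha-p,\alpha_1)\dd t+\beta_1\cdot v(a).\]
This vanishes identically if and only if $B\alpha=Bp$ and $v(a)\in P$.
\end{proof}

\begin{teo}\label{thm:formula}
For every pair $(X,\ell_0)$, every negative distribution and every $P_0\subset P$, the numbers $\bar n_-(I|_\Kc)$ and $\bar n_+(I|_\Sc)$ are finite, and
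\begin{equation}\label{eq:formula}
\bar n_-(I|_\Kc)-\bar n_+(I|_\Sc)=\mu(b)+\mul(b)+c-\dim P^\perp.
\end{equation}
If $b$ is not focal, the same equality holds without the bars.
\end{teo}
\begin{proof}
We use Lemma~\ref{thm:chi} with $H_-=\Uc_\Dc$ and $H_+=\Uc_+\oplus P^\perp$.

\emph{Step 1.} The map $\alpha\mapsto\gamma=\alpha-Ev$ is a compact perturbation of the identity of $\Uc$. It is invertible, since $v$ is recovered from $v'=(A+BE)v+B\gamma$, and it carries $\Sc^\#$ onto $\Uc_\Dc$. Let $Q_E$ be the form $Q$ in the variables $(\gamma,\beta)$. Along the continuous path $Q_{sE}$, $s\in[0,1]$, the dimension of the kernel is constant. Hence $\chi(Q_E)=\chi(Q)$, by the two semicontinuity properties.

The form $I|_\Sc$ is essentially negative. So there is an $I$-orthogonal splitting $\Sc=N\oplus F_0$, with $I$ uniformly negative on $N$, $I|_{F_0}\ge0$, and $\dim F_0=\bar n_+(I|_\Sc)<\infty$. The space $F=F_0\oplus P^\perp$ lies in $N^Q$, and $Q|_F\ge0$. Moreover $N^Q\cap F^Q=\Kc\oplus P^\perp$, and on this space $Q=I|_\Kc\oplus0$. Computing $\chi(Q_E)$ with $N$ and using \eqref{eq:witt}, we get
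\[\chi(Q)=\bar n_-(I|_\Kc)+\dim P^\perp-c-\bar n_+(I|_\Sc).\]
It remains to prove that $e=\chi(Q)-\mu(b)-\mul(b)$ vanishes.

\emph{Step 2: $e$ does not depend on $C$ and $S$.} It suffices to consider a segment $(C_s,S_s)$, $s\in[0,1]$, with $C_1\le C_0$ and $S_1\ge S_0$, since any two pairs admit a common such endpoint. Along the segment $Q_s$ is nonincreasing. Let $\rho_s=(v_s,\alpha_s)$ be the solution starting at $(x,\beta-S_sx)$. Differentiating $\omega(\partial_s\rho_s,\rho_s)$ in $t$, we find
\[\omega(\partial_s\rho_s,\rho_s)(b)=(S_1-S_0)[x]+\int_a^b(C_0-C_1)[v_s]\dd t\ge0.\]
By (M3), the angles of $\ell_s(b)$ are nondecreasing. By (M1), (M2) and Lemma~\ref{thm:chi}, the integers $\chi(Q_s)$ and $\mu_s(b)+\mul_s(b)$ are nondecreasing and upper semicontinuous in $s$, hence right continuous. Likewise $\chi(Q_s)-\mul_s(b)$ and $\mu_s(b)$ are nondecreasing and lower semicontinuous, hence left continuous. So $e$ is continuous in $s$, and thus constant.

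\emph{Step 3: the case $C=S=0$.} Let $\Phi'=A\Phi$, $\Phi(a)=\Id$. For $\beta\in P^\perp$ put $p_\beta=(\Phi^*)^{-1}\beta$ and $M(t)[\beta]=\int_a^tB[p_\beta]\dd s$. Then $\beta\cdot v(a)=-\int_a^bB(p_\beta,\alpha)\dd t$, so that
\[Q[\alpha,\beta]=\int_a^bB[\alpha-p_\beta]\dd t-M(b)[\beta].\]
Take $N=\Uc_\Dc$. Then $(\alpha,\beta)\in N^Q$ means that $\alpha-p_\beta$ is orthogonal to $N$ for the form $\int B$. That form is positive definite on the orthogonal space of $N$, as in the proof of Lemma~\ref{thm:chi}. Hence $\chi(Q)=\bar n_+(M(b))$.

On the other hand, $\ell(t)$ is the image under $\Phi(t)\oplus(\Phi(t)^*)^{-1}$ of
\[l(t)=\{(x+M(t)\beta,\beta):x\in P,\ \beta\in P^\perp\}.\]
By (M1), $\mu(\ell)=\mu(l)$. The angles of $l(t)$ are $\pi/2$ and the arctangents of the eigenvalues of $M(t)$. So $\mu(b)+\mul(b)=\bar n_+(M(b))$, and $e=0$.

Finally, if $b$ is not focal then $Q$ is invertible, so $(\Kc\oplus P^\perp)^Q=\Sc\oplus P^\perp$. Therefore $I|_\Kc$ and $I|_\Sc$ both have kernel $\Kc\cap\Sc$, and the bars may be dropped.
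\end{proof}

\begin{rem}\label{rem:PT}
In Example~\ref{ex:classical} we have $c=k$. If $\maslov$ is defined, then $k=n_-(B(a)^{-1}|_P)+n_-(B(a)|_{P^\perp})$. By \eqref{eq:imaslov}, the theorem then gives \eqref{eq:PT2}, with or without bars on the two restrictions of $I$.
\end{rem}

\begin{cor}\label{thm:lower}
For every negative distribution, $\bar n_+(I|_{\Sc_\Sigma})\ge-\mu(b)$.
\end{cor}
\begin{proof}
Let $d$ be the dimension of $\{\beta:(0,\beta)\in\Ker(Q)\}$. These $\beta$ annihilate $v(a)$ for all $v\in\Uc$, so $c\le\dim P^\perp-d$. The projection of $\Ker(Q)$ to $\Uc$ is a subspace of $\Kc$ on which $I$ vanishes, so $\bar n_-(I|_\Kc)\ge\mul(b)-d$. Now apply \eqref{eq:formula}.
\end{proof}

\subsection{Barriers}\label{sub:barriers}

Let $W$ be a piecewise $C^1$ curve of symmetric matrices. We allow finitely many interior jumps $\mathrm j_tW=W(t^+)-W(t^-)$, and we set
\[\Rf(W)[v]=W'[v]+h_t[v,Wv].\]
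For $v\in\Uc$ one has $B[\alpha]+C[v]=B[\alpha-Wv]-\Rf(W)[v]+(W[v])'$ on each piece. Therefore
\begin{equation}\label{eq:square}
I[v]=\int_a^b\big(B[\alpha-Wv]-\Rf(W)[v]\big)\dd t-\sum_t\mathrm j_tW[v(t)]-(W(a)+S)[v(a)].
\end{equation}

\begin{defin}
$W$ is a \emph{barrier with $j$ defects} for $(X,\ell_0)$ if $\Rf(W)>0$ on each closed piece, $W(a)+S>0$ on $P$, and $\sum_tn_-(\mathrm j_tW)\le j$.
\end{defin}

\begin{lem}\label{thm:usebarrier}
If there is a barrier with $j$ defects, then $\bar n_+(I|_{\Sc_\Sigma})\le j$ for some negative distribution $\Sigma$.
\end{lem}
\begin{proof}
Take $E=W$, and let $\Dc_t$ be the sum of the nonpositive eigenspaces of $B(t)$. All the numbers $\mathrm j_tW[v(t)]$ are nonnegative on a subspace of $\Sc_\Sigma$ of codimension at most $j$. By \eqref{eq:square}, $I$ is negative definite there.
\end{proof}

We call a $C^1$ curve $l$ of Lagrangians \emph{slow} if
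\begin{enumerate}
\item $l'(t)<h_t$ on $l(t)$ for all $t$;
\item $l(a)$ is the graph $\{\alpha=W_av\}$ of a matrix with $W_a+S>0$ on $P$.
\end{enumerate}
Where $l$ is the graph of a matrix $W$, its velocity is $-W'$, and (1) reads $\Rf(W)>0$. A \emph{crossing} of $l$ is an instant with $l(t)\cap L_0\ne\{0\}$. The curve is \emph{simple} if its crossings are interior and, at each of them, exactly one angle lies in $\pi\mathbb Z$ and has nonzero derivative. A crossing is then called positive or negative according to the sign of that derivative.

\begin{lem}\label{thm:slow}
There is a simple slow curve $l$ such that $f(t)=\mu(l|_{[a,t]})$ satisfies $V_r(f)\le V_{r-n}(\mu)$ for all $r\ge n$. If $(X,\ell_0)$ is nondegenerate, one can also achieve $V_r(f)\le V_r(\mu)$ for all $r\ge0$.
\end{lem}
\begin{proof}
Fix $K>2\max\|h_t\|$. For small $\varepsilon_0>0$ put $\varepsilon(t)=\varepsilon_0e^{K(t-a)}$ and $\tilde l(t)=R_{-\varepsilon(t)}\ell(t)$. For nonzero $\rho\in\tilde l(t)$,
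\[\tilde l'(t)[\rho]=h_t[R_{\varepsilon(t)}\rho]-K\varepsilon(t)|\rho|^2<h_t[\rho].\]
The angles of $\ell_0$ vanish on $P^\perp$, and on $P$ their cotangents are the eigenvalues of $-S$. Since the cotangent is decreasing, $\tilde l$ satisfies (2) as well.

Slowness is a $C^1$-open condition. The Lagrangians meeting $L_0$ in dimension $j$ form a submanifold of codimension $j(j+1)/2$. By transversality, there is a simple slow curve $l$ with $l(a)=\tilde l(a)$, as $C^1$-close to $\tilde l$ as we wish.

The arc of rotations from $\ell_0$ to $l(a)$ has $\mu=0$. So, by (M2), each $t^*$ has a neighbourhood in which
\[\mu(t^*)\le f(t)\le\mu(t^*)+n,\]
provided that $l$ is uniformly close enough to $\ell$. By compactness, $[a,b]$ can be divided into finitely many intervals, each contained in such a neighbourhood of one of its own points. Thus we can assign $t^*$ to $t$ in a nondecreasing way, and the first inequality follows.

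Suppose that the pair is nondegenerate. The angles of $\tilde l$ are $\theta_j-\varepsilon$, and by (M3) the $\theta_j$ meet $\pi\mathbb Z$ with nonzero derivative. A crossing $t$ of $\ell$ therefore becomes $q(t)$ descending passages just before $t$ (if $t>a$) and $p(t)$ ascending passages just after $t$ (if $t<b$). In particular $\tilde l'$ is definite on $\tilde l\cap L_0$ at every crossing. Hence the nearby crossings of $l$ have the same sign and, by (M1), the same total number. So $f$ is monotone between finitely many instants at which it agrees with $\mu$: the endpoints, the crossings of $\ell$, and one instant between any two consecutive crossings. The supremum defining $V_r(f)$ may be restricted to these instants, and so $V_r(f)\le V_r(\mu)$.
\end{proof}

The next result is the central construction. Each auxiliary variable can store one positive crossing and use it later to cancel a negative one.

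\begin{prop}\label{thm:barrier}
Let $l$ be a simple slow curve, $f(t)=\mu(l|_{[a,t]})$, and $r\ge0$. For every sufficiently large $\lambda$, the pair $(X^{(r)},\ell_0^{(r)})$ has a barrier $W$ with $V_r(f)$ defects and $W(a)=W_a\oplus\lambda^2\Id$.
\end{prop}
\begin{proof}
\emph{Step 1: generating forms.} Let $F_t$ be a $C^1$ family of symmetric matrices on $\R^n\oplus\R^j$. For $z=(v,w)$ write $F_tz=(\alpha,\zeta)$, and put
\[\Rf_0(F)[z]=F'[z]+h_t[v,\alpha].\]
We say that $F$ \emph{generates} a curve $\bar l$ if $z\mapsto(v,\alpha)$ maps $\{\zeta=0\}$ isomorphically onto $\bar l(t)$ for every $t$. For a $C^1$ section $z$ of $\{\zeta=0\}$, differentiating $Fz=(\alpha,0)$ and multiplying by $z$ gives $\alpha'\cdot v=F'[z]+\alpha\cdot v'$. That is, $\bar l'[v,\alpha]=-F'[z]$. Hence
\begin{equation}\label{eq:gen}
\bar l'(t)<h_t\text{ on }\bar l(t)\quad\Longleftrightarrow\quad\Rf_0(F)>0\text{ on }\{\zeta=0\}.
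\end{equation}

Away from the crossings, $l$ is the graph of a matrix $W_l$. Near a crossing $t_*$, let $\theta$ be the angle that passes through $\pi\mathbb Z$, let $e$ be its unit vector, and put $x=-\tan\theta$. Then
\[W_l=U-ee^*/x,\qquad Ue=0,\]
with $U,e,x$ of class $C^1$. We have $x(t_*)=0$, with $x'(t_*)<0$ at a positive crossing and $x'(t_*)>0$ at a negative one. For a function $y$ put
\[F^y[v,w]=U[v]+2w\,e\cdot v+yw^2,\qquad w\in\R.\]
The family $F^x$ generates $l$ near $t_*$. Where $y\ne0$, the family $F^y$ generates the graph of $U-ee^*/y$. Moreover $\Rf_0(F^y)=\Rf_0(F^x)+(y'-x')w^2$, and $\zeta=e\cdot v+yw$. By \eqref{eq:gen} and continuity, there is $\eta>0$ such that
\begin{equation}\label{eq:room}
\Rf(U-ee^*/y)>0\quad\text{whenever}\quad|t-t_*|\le\eta,\ \ 0<|y|\le\eta,\ \ y'\ge x'-\eta.
\end{equation}

\emph{Step 2: sorting the crossings.} Run through the crossings in order with a counter that starts at $0$. A positive crossing raises it by one, unless it equals $r$. A negative crossing lowers it by one, unless it equals $0$. Call a crossing \emph{absorbed} if it changes the counter.

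There are at most $V_r(f)$ unabsorbed negative crossings. Indeed, group them into maximal runs not interrupted by an unabsorbed positive crossing, and let $t$ be an instant just after a given run. If no unabsorbed positive crossing precedes the run, its length is $-f(t)$. Otherwise take $s$ just after the last such crossing. The counter is $r$ at $s$ and $0$ at $t$, so the length is $f(s)-f(t)-r$. The total is one of the sums defining $V_r(f)$.

\emph{Step 3: the unabsorbed crossings.} On a small interval $[t_*-\tau,t_*+\tau]$ about each of them, we replace $W_l$ by $U-ee^*/y$.

At a positive crossing take $y$ equal to the constant $x(t_*-\tau)>0$. The only jump is at $t_*+\tau$, and it equals $\big(1/y-1/x(t_*+\tau)\big)ee^*\ge0$. At a negative crossing take
\begin{align*}
y&=x-\eta(t-t_*+\tau)<0\quad\text{on }[t_*-\tau,t_*],\\
y&=x+\eta(t_*+\tau-t)>0\quad\text{on }[t_*,t_*+\tau].
\end{align*}
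The only jump is at $t_*$, and it has rank one.

For small $\tau$, \eqref{eq:room} applies in both cases. We obtain a curve $\bar W$, singular only at the absorbed crossings, with $\Rf(\bar W)>0$ and $\sum_tn_-(\mathrm j_t\bar W)\le V_r(f)$.

\emph{Step 4: the absorbed crossings.} We choose $C^1$ functions $y_1,\dots,y_r$ with $y_i(a)=1$, and assign an index $i$ to each absorbed crossing. We require that $y_i=x$ near the crossings assigned to $i$, and that $y_i$ has no other zero. This can be done successively: a positive crossing needs some $y_i>0$, a negative one needs some $y_i<0$, and the number of negative $y_i$ is the value of the counter.

Let $\varphi_i=e/x$ near the crossings assigned to $i$, cut off smoothly to zero elsewhere, and put
\[F[v,w]=\bar W[v]+\sum_{i=1}^ry_i\,(w_i+\varphi_i\cdot v)^2,\qquad w\in\R^r.\]
Since $W_l[v]+x(w_i+e\cdot v/x)^2=F^x[v,w_i]$, the family $F$ is $C^1$ across the absorbed crossings and generates $l$ near them. Elsewhere it generates the graph of $\bar W$. Its jumps are those of $\bar W$, and $F_a=W_a\oplus\Id$.

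By \eqref{eq:gen}, $\Rf_0(F)>0$ on $\{\zeta=0\}$ on each closed piece. By compactness, $\Rf_0(F)+\lambda^2|\zeta|^2$ is positive definite everywhere when $\lambda$ is large. Now set $W[v,w]=F[v,\lambda w]$. With $z=(v,\lambda w)$, the matrix $W$ sends $(v,w)$ to $(\alpha,\lambda\zeta)$. Hence, for the system $X^{(r)}$,
\[\Rf(W)[v,w]=F'[z]+h_t[v,\alpha]+\lambda^2|\zeta|^2,\]
which is positive definite. So $W$ is the required barrier.
\end{proof}

\subsection{The least coindex}\label{sub:least}

Let $\nu_r$ be the minimum of $\bar n_+(I|_{\Sc_\Sigma})$ over all negative distributions for $(X^{(r)},\ell_0^{(r)})$.

\begin{teo}\label{thm:least}
Let $(X,\ell_0)$ be any pair in $\R^n$, with Maslov function $\mu$.
\begin{itemize}
\item[(a)] $\nu_r\ge V_{r+n}(\mu)$ for all $r\ge0$, and $\nu_r\le V_{r-n}(\mu)$ for all $r\ge n$.
\item[(b)] If the pair is nondegenerate, then $\nu_r\le V_r(\mu)$ for all $r\ge0$.
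\item[(c)] If $r\ge n+\max\mu-\min\mu$, then $\nu_r=-\min\mu$. For such $r$, the form $I$ is negative definite on some $\Sc_\Sigma$ if and only if $\mu\ge0$ on $[a,b]$.
\end{itemize}
\end{teo}
\begin{proof}
The upper bounds follow from Lemma~\ref{thm:slow}, Proposition~\ref{thm:barrier} and Lemma~\ref{thm:usebarrier}.

For the lower bound, fix $\Sigma$ and instants $t_0\le s_1\le t_1\le\dots\le t_N$. Intervals of length zero may be ignored. Corollary~\ref{thm:lower} on $[a,t_0]$ gives, after extension by zero, a subspace of $\Sc_\Sigma$ of dimension at least $-\mu(t_0)$ on which $I\ge0$. Apply the same corollary on $[s_i,t_i]$ with initial condition $\ell(s_i)^{(r)}$. It gives a nonnegative subspace of dimension at least $\mu(s_i)-\mu(t_i)$. The fields in it that vanish at $s_i$ have codimension at most $n+r$, and they extend by zero to elements of $\Sc_\Sigma$. All these subspaces are supported in non overlapping intervals, so their sum is direct and $I$-orthogonal. This proves (a), and (c) follows from (a).
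\end{proof}

\begin{cor}\label{thm:positive}
A nondegenerate pair admits, with no auxiliary variables, a negative distribution with $\bar n_+(I|_{\Sc_\Sigma})\le\sum_{t>a}q(t)$. If $q(t)=0$ at all focal instants, then $I$ is negative definite on this $\Sc_\Sigma$.\qed
\end{cor}

\begin{example}\label{ex:sharp}
We show that both bounds in $V_{r+n}(\mu)\le\nu_r\le V_r(\mu)$ are attained with the same function $\mu$. For a smooth function $\theta$ take $A=0$, $B=-C=\theta'\,\Id$ and $\ell_0=R_{\theta(a)}L_0$, so that $\ell(t)=R_{\theta(t)}L_0$. Fix $d,N\ge1$. Let $\theta_1$ go $N$ times from $\pi/4$ up to $d\pi+3\pi/4$ and back, with nonzero derivative except at these extremes. The pair is nondegenerate, and $V_r(\mu)=N(nd-r)_+$.

On each descent, the Maslov index with initial condition $L_0^{(r)}$ is $-nd$. Apply Corollary~\ref{thm:lower}, and require the $r$ auxiliary variables to vanish initially. Each descent contributes at least $nd-r$ nonnegative directions, so $\nu_r=V_r(\mu)$.

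Next let $\theta_2=\psi\circ\theta_1$, where $\psi$ is an increasing diffeomorphism that fixes $\pi,\dots,d\pi$ and sends the two extremes to $3\pi/4$ and $d\pi+\pi/4$. The Maslov function is unchanged. Replacing $\ell_0=R_{3\pi/4}L_0$ by $R_{\pi/4}L_0$ leaves the spaces $\Sc_\Sigma$ unchanged and adds $2|v(a)|^2$ to $I$. The new angles cross only $\pi,\dots,(d-1)\pi$. So (b) gives $\nu_r\le N(nd-n-r)_+$, that is, $\nu_r=V_{r+n}(\mu)$.
\end{example}

\subsection{The optimal index theorem}\label{sub:main}

We now return to regular systems and classical distributions. Let $\mu$ be the Maslov function of $(X,L_0)$, and put
\[\mathrm i(t)=\mu(t)-n_+(B(a))\quad(a<t\le b),\qquad\delta(X)=-\min_{]a,b]}\mathrm i.\]
The function $\mathrm i$ vanishes near $a$. At a non conjugate $t$ it is the Maslov index of \cite{PT} for the segment $[a,t]$. We call a regular system \emph{neutral} if it has no conjugate instant in $]a,b]$. Adding a neutral summand does not change $\mathrm i$.

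\begin{lem}\label{thm:segments}
Let $\Delta$ be a classical distribution, and let $\Sc_\Delta^t\subset\Sc_\Delta$ consist of the fields supported in $[a,t]$. Then $\bar n_+(I|_{\Sc_\Delta^t})\ge-\mathrm i(t)$. If $t<b$, then also $n_+(I|_{\Sc_\Delta})\ge\bar n_+(I|_{\Sc_\Delta^t})$.
\end{lem}
\begin{proof}
On $[a,t]$, with $P=\{0\}$, the right hand side of \eqref{eq:formula} is $\mathrm i(t)+\mul(t)$. The solutions vanishing at $a$ and $t$ show that $\bar n_-(I|_\Kc)\ge\mul(t)$. This gives the first claim.

The elements of $\Ker(I|_{\Sc_\Delta})$ solve a regular system, the reduced system of \cite[Subsection~2.6]{PT}. So none but zero vanishes on $[t,b]$. A nonnegative subspace that meets the kernel trivially has dimension at most the coindex.
\end{proof}

\begin{teo}[Optimal Index Theorem]\label{thm:main}
Let $X$ be a regular system. Let $Y$ range over the neutral systems on $[a,b]$, and $\Delta$ over the classical distributions for $X\oplus Y$.
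\begin{itemize}
\item[(a)] The values of $\bar n_+(I|_{\Sc_\Delta})$ are exactly the integers $\ge\delta(X)$. In particular, $I$ is negative definite on some $\Sc_\Delta$ if and only if $\mathrm i(t)\ge0$ for all $t\in\,]a,b]$.
\item[(b)] Suppose that $\maslov(X,\ell_0)$ is defined, and give $X\oplus Y$ the initial condition $\ell_0\oplus L_0$. The values of $\bar n_-(I|_{\Kc_\Delta})$ are exactly the integers greater than or equal to
\[n_-(B(a)^{-1}|_P)+\maslov(X,\ell_0)+\delta(X).\]
\end{itemize}
If $b$ is not conjugate, both statements hold without the bars. All the values are attained with $\Delta$ smooth, and with $Y$ smooth if $X$ is smooth.
\end{teo}
\begin{proof}
Part (b) follows from (a) and Remark~\ref{rem:PT}. Write $\delta=\delta(X)$. Lemma~\ref{thm:segments} gives $\bar n_+(I|_{\Sc_\Delta})\ge\delta$. If $b$ is not conjugate, the minimum of $\mathrm i$ is attained before $b$, so $n_+(I|_{\Sc_\Delta})\ge\delta$ as well.

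It is enough to find $Y$ and $\Delta$ with $\bar n_+(I|_{\Sc_\Delta})\le\delta$. Indeed, we can then add the neutral system $A=C=0$, $B=\mathrm{diag}(-1,1)$, with the distribution spanned by $(\cosh\kappa t,\sinh\kappa t)$. This contributes the form $\int(\kappa^2f^2-f'^2)\dd t$ on $H^1_0$, which for suitable $\kappa$ is nondegenerate and has any prescribed coindex.

\emph{Step 1: a barrier on $]a,b]$.} Choose $t_1\in\,]a,b[$ so that the systems obtained by replacing $C$ with $C+\eta\,\Id$, $0\le\eta\le1$, have no conjugate instant in $]a,t_1]$. This is possible because their solutions starting in $L_0$ satisfy $v(t)=\big((t-a)B(a)+o(t-a)\big)\alpha(a)$, uniformly in $\eta$. On $]a,t_1]$ their curves of Lagrangians are graphs of matrices $W_\eta$, with $\Rf(W_\eta)=\eta\,\Id$.

The pair $(X|_{[t_1,b]},\ell(t_1))$ has $P=\R^n$, $S=-W_0(t_1)$ and Maslov function $\mathrm i$. For large $r$, Lemma~\ref{thm:slow} and Proposition~\ref{thm:barrier} give a barrier $W$ for $X^{(r)}$ on $[t_1,b]$ with $\delta$ defects. Its initial value is $W_*\oplus\lambda^2\Id$, with $W_*>W_0(t_1)$. Extend $W$ to $]a,t_1[$ by
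\[W=W_\eta\oplus\coth(t-a)\,\Id,\qquad\text{so that}\qquad\Rf(W)=\eta\,\Id\oplus\Id\ \text{ there}.\]
For small $\eta>0$ and large $\lambda$, the jump at $t_1$ is positive. On $H^1_0([a,b];\R^{n+r})$ consider the form
\[G[u]=\int_a^b\Rf(W)[u]\dd t+\sum_t\mathrm j_tW[u(t)].\]
There are $\sigma>0$ and a subspace $\mathcal Z$ of codimension at most $\delta$ such that
\begin{equation}\label{eq:G}
G[u]\ge\sigma\|u\|^2\qquad\text{for }u\in\mathcal Z,
\end{equation}
where $\|\cdot\|$ is the $L^2$ norm.

\emph{Step 2: neutral systems.} Fix $t_0\in\,]a,t_1[$. Let $W^\tau$, $\tau>0$, be symmetric and $C^1$ on $]a,b]$, smooth if $X$ is, and equal to $W$ on $]a,t_0]$. We choose them uniformly bounded on $[t_0,b]$ and convergent to $W$ in $L^2$ there as $\tau\to0$. Put $G_\tau[u]=\int_a^b\Rf(W^\tau)[u]\dd t$. Integration by parts gives
\[G_\tau[u]-G[u]=\int_{t_0}^b\Big(2(W-W^\tau)(u,u')+h_t[u,W^\tau u]-h_t[u,Wu]\Big)\dd t,\]
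where $h$ is the Hamiltonian of $X^{(r)}$. Hence $G_\tau\to G$ in the norm of bilinear forms on $H^1_0$.

Let $\hat A,\hat B,\hat C$ and $\hat I$ be the coefficients and the index form of $X^{(r)}$. The matrix $W^\tau$ solves the Riccati equation of the system with coefficients $\hat A$, $\hat B$, $\hat C+\Rf(W^\tau)$. Near $a$, and therefore on all of $]a,b]$, its graph is the image of $L_0$ under the flow of that system. So the system is neutral. Changing the sign of the momenta, we see that the system $Y_\tau$ with coefficients
\[\hat A,\qquad-\hat B,\qquad-\hat C-\Rf(W^\tau)\]
is neutral too. Its index form on $H^1_0$ is $-\hat I-G_\tau$.

\emph{Step 3: the distribution.} Let $J(t)$ be a smooth matrix so close to $\hat B(t)$ that $\hat B^{-1}(x,Jx)\ge\frac12|x|^2$. By the Cauchy--Schwarz inequality there is a constant $K$ such that
\begin{equation}\label{eq:garding}
\hat I(x,Jx)\ge\tfrac14\|x'\|^2-K\|x\|^2\qquad\text{for }x\in H^1_0.
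\end{equation}
Let $\mathrm{pr}:\R^{n+r}\to\R^n$ be the projection. For small $\varepsilon>0$ put
\[\Delta_t=\big\{\big(\mathrm{pr}(x-\varepsilon Jx),\ x+\varepsilon Jx\big):x\in\R^{n+r}\big\}.\]
Its dimension is $n+r=n_-(B\oplus(-\hat B))$. Since $B^{-1}[\mathrm{pr}\,y]\le\hat B^{-1}[y]$, the form $B^{-1}\oplus(-\hat B^{-1})$ is at most $-4\varepsilon\hat B^{-1}(x,Jx)$ on it. So $\Delta$ is a classical distribution for $X\oplus Y_\tau$.

The elements of $\Sc_\Delta$ correspond bijectively to $x\in H^1_0$, and also to $u=x+\varepsilon Jx\in H^1_0$. The index form of $X$ at $\mathrm{pr}\,y$ is at most $\hat I[y]$. Hence the index form of $X\oplus Y_\tau$ at such an element is at most
\[\hat I[x-\varepsilon Jx]-\hat I[x+\varepsilon Jx]-G_\tau[u]=-4\varepsilon\hat I(x,Jx)-G_\tau[u].\]
For $u\in\mathcal Z$, by \eqref{eq:G} and \eqref{eq:garding}, this is at most
\[-\varepsilon\|x'\|^2+\big(4\varepsilon K\|x\|^2-\sigma\|u\|^2\big)+\big|G_\tau[u]-G[u]\big|.\]
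First fix $\varepsilon$ so small that the middle term is nonpositive. Then choose $\tau$ so small that the last term is at most $\frac\varepsilon2\|x'\|^2$. The index form is then negative definite on a subspace of $\Sc_\Delta$ of codimension at most $\delta$.
\end{proof}

\subsection{Two counterexamples}\label{sub:counter}

The neutral summand cannot be omitted from Theorem~\ref{thm:main}, even if the Maslov index of every subinterval vanishes.

\begin{prop}\label{thm:hook}
For every $N\ge1$ there is a real analytic regular system in $\R^2$, with $n_-(B)=1$, such that no nonzero solution $v$ vanishes twice, while for $\ell_0=L_0$ and every classical distribution $\Delta$,
\[n_-(I|_{\Kc_\Delta})=n_+(I|_{\Sc_\Delta})\ge N.\]
\end{prop}
\begin{proof}
Identify $\R^2$ with $\mathbb C$. On $[a,b]=[-\pi,2N\pi]$ put
\[z(t)=\xi(t)+i\big(\sin t+\sin\xi(t)\big),\qquad\xi(t)=t-2\sin t.\]
This is the image of the graph of the sine under two shears of the plane, so $z$ is an injective immersion. Take $A=C=0$ and $B\alpha=z'\bar\alpha$. The matrix $B$ is symmetric, traceless and invertible. The solutions are $v=v_0+\bar\alpha z(t)$ with $v_0,\alpha$ constant, so a nonzero solution vanishes at most once. The index form is
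\[I(v,w)=\mathrm{Re}\int\frac{v'w'}{z'}\dd t,\qquad\text{and}\qquad B^{-1}[v]=\mathrm{Re}\,(v^2/z').\]

We claim that $I[v]\ge0$ for some nonzero section $v$ of $\Delta$ in $H^1_0([-\pi,\pi];\mathbb C)$. Note that $z(0)=0$, $z'(0)=-1$ and $z(\pm\pi)=\pm\pi$. On this space consider
\[I_1(v,w)=I(v,w)+\tfrac2\pi B(0)^{-1}(v(0),w(0))=I(v,w)-\tfrac2\pi\,\mathrm{Re}\,\big(v(0)w(0)\big).\]
Let $u=1+z/\pi$ on $[-\pi,0]$ and $u=1-z/\pi$ on $[0,\pi]$. Then $I(u,w)=\frac2\pi\mathrm{Re}\,w(0)$ for all $w$, so $u\in\Ker(I_1)$. Write $u=v_1+iv_2$, where $v_1,v_2\in H^1_0$ are sections of $\Delta$, not both zero. Since $I_1[iv]=-I_1[v]$,
\[0=I_1(u,v_1-iv_2)=I_1[v_1]+I_1[v_2]\le I[v_1]+I[v_2].\]
This proves the claim.

Because $z'$ has period $2\pi$, the claim holds on $N$ non overlapping subintervals of $[a,b-\pi]$. Lemma~\ref{thm:segments} gives $n_+(I|_{\Sc_\Delta})\ge N$, and \eqref{eq:PT2} gives the equality.
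\end{proof}

By contrast, Corollary~\ref{thm:positive} applies to this system. So the distributions of Definition~\ref{def:neg} reach cases that the classical ones do not. They are also needed when $B$ degenerates.

\begin{example}
On $[0,1]$ take $A=C=0$ and $B[\alpha]=-(\alpha_1+t\alpha_2)^2+t^4\alpha_2^2$. The matrix $B$ is invertible and has index one, except at $t=0$. We have
\[\int_s^{2s}B[\alpha]\dd t=-s\big(\alpha_1+\tfrac32s\alpha_2\big)^2-\big(\tfrac1{12}s^3-\tfrac{31}5s^5\big)\alpha_2^2,\]
which is negative definite for $0<s\le\frac19$. By Step~3 of the proof of Theorem~\ref{thm:formula}, the segment $[s,2s]$ with initial condition $L_0$ has $\maslov=-1$. By \eqref{eq:PT2}, every classical distribution on $[s,2s]$ has positive coindex. Hence $I$ has infinite coindex on the compactly supported sections of every classical distribution over $]0,1]$.
\end{example}

\section{Applications to Hamiltonian Systems}\label{sec:appl}

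Following \cite{PT}, a \emph{Hamiltonian setup} $(\mathcal M,\omega,H,\mathfrak L,\Gamma,\mathcal P)$ consists of a symplectic manifold, a smooth time dependent Hamiltonian, a Lagrangian distribution, a solution $\Gamma:[a,b]\to\mathcal M$, and a Lagrangian submanifold through $\Gamma(a)$. A symplectic trivialization along $\Gamma$ that carries $\mathfrak L$ to $L_0$ turns the linearized flow and $T_{\Gamma(a)}\mathcal P$ into a pair $(X,\ell_0)$. In a cotangent bundle with the vertical distribution, $B$ is the Hessian of $H$ in the momenta. The pair $(X^{(r)},\ell_0^{(r)})$ corresponds to $\mathcal M\times T^*\R^r$, with Hamiltonian $H+\frac12|\zeta|^2$ and with $\mathcal P$ multiplied by the zero section.

\subsection{The index theorem for arbitrary Hamiltonians}

\begin{prop}\label{thm:inv}
The Maslov function, the space $\Hc$ with its topology, the form $I$ and the class of negative distributions do not depend on the trivialization.
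\end{prop}
\begin{proof}
A change of trivialization has the form $\tilde v=Zv$, $\tilde\alpha=(Z^*)^{-1}(\alpha+Wv)$, with $Z$ invertible and $W$ symmetric. The formulas of \cite[Subsection~2.10]{PT}, which do not use the invertibility of $B$, give
\[\tilde B=ZBZ^*,\qquad\tilde C[Zv]=-\Rf(-W)[v],\qquad\tilde S[Z(a)x]=(S-W(a))[x]\quad(x\in P).\]
Diagonalizing $B$, one checks that
\[|B|[\alpha]=\frac2\pi\int_0^\infty\min_{\beta\in\R^n}\big(|\alpha-\beta|^2+s^{-2}|B\beta|^2\big)\dd s.\]
Hence $|\tilde B|[(Z^*)^{-1}\alpha]$ and $|B|[\alpha]$ are comparable, with constants depending only on the norms of $Z$ and $Z^{-1}$. This proves the invariance of $\Uc$, of $\Hc$ and of Definition~\ref{def:neg}. The invariance of $I$ is \eqref{eq:square} applied to $-W$. Finally, the change of trivialization can be deformed, through symplectic maps preserving $L_0$, to a constant one with $Z$ orthogonal and $W=0$. The latter preserves the angles, so $\mu$ is invariant by (M1).
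\end{proof}

We can therefore state Theorems~\ref{thm:formula} and~\ref{thm:least} intrinsically.

\begin{teo}
For every Hamiltonian setup, formula \eqref{eq:formula} holds for every negative distribution along $\Gamma$, and the least extended coindex in $\mathcal M\times T^*\R^r$ obeys the bounds of Theorem~\ref{thm:least}. In particular, the index form is negative definite on $\Sc_\Sigma$ for some $r$ and some $\Sigma$ if and only if the Maslov function of $\Gamma$ is nowhere negative.\qed
\end{teo}

\subsection{Semi-Riemannian geodesics}

In a parallel frame, the Jacobi equation along a geodesic $\gamma:[a,b]\to(M,g)$ is a smooth regular system with $B=g^{-1}$. We denote its invariant $\delta$ by $\delta(\gamma)$.

Conversely, a smooth regular system $Y$ is isomorphic to one with $A=0$ and $B=g_0^{-1}$ constant \cite[Subsection~2.11]{PT}. Consider the metric $g_0+(1+C(t)[x])\,\mathrm dt^2$ near the axis $x=0$ (cf.\ \cite{Hel}). The axis is a spacelike geodesic, and its Jacobi system is isomorphic to $Y^{(1)}$.

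\begin{teo}
Let $\gamma$ start orthogonally to a submanifold $P$ that is nondegenerate at $\gamma(a)$. Suppose that $\gamma(b)$ is neither $P$-focal nor conjugate to $\gamma(a)$. Let $\gamma_0$ range over the semi-Riemannian geodesics on $[a,b]$ with no point conjugate to $\gamma_0(a)$. Let $\Delta$ range over the maximal negative distributions along the product geodesic $(\gamma,\gamma_0)$, whose initial submanifold is $P\times\{\gamma_0(a)\}$. Then the values of $n_-(I|_{\Kc_\Delta})$ are exactly the integers greater than or equal to
\[n_-\big(g|_{T_{\gamma(a)}P}\big)+\maslov(\gamma)+\delta(\gamma).\]
The factor $\gamma_0$ cannot be omitted. For every $N$ there is a spacelike geodesic in a Lorentzian $3$-manifold, no two points of which are conjugate, such that $n_-(I|_{\Kc_\Delta})\ge N$, with fixed endpoints, for every timelike line field $\Delta$ along it.
\end{teo}
\begin{proof}
The lower bound is given by Theorem~\ref{thm:main}. If $Y$ is neutral, so is $Y^{(1)}$. A classical distribution for $X\oplus Y$ is also one for $X\oplus Y^{(1)}$, with the same form on $\Sc_\Delta$. So all the values in Theorem~\ref{thm:main} are realized by geodesics.

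For the last statement, realize $X^{(1)}$, where $X$ is the system of Proposition~\ref{thm:hook}. A timelike line field projects to a classical distribution for $X$, and the projection does not increase the index form. Hence $n_+(I|_{\Sc_\Delta})\ge N$, and \eqref{eq:PT2} concludes the proof.
\end{proof}

\end{document}
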